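\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cU}{{\cal U}}

\title{Ramond-Ramond flux and the confinement of worldsheet fermions in the two-cut matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}

\maketitle

\begin{abstract}
We show that the fatgraphs of the quartic Type 0B matrix model carry free lattice fermions coupled to a ${\mathbb Z}_2$ gauge field, with nonnegative weights and with the Ramond-Ramond flux as the vortex fugacity. We prove that any nonzero flux confines these fermions, compute the tension exactly, and show that pure bosonic gravity remains at every genus.
\end{abstract}

\end{titlepage}

Noncritical Type 0B strings are believed to be described by Hermitian matrix models with two cuts~\cite{TT,hat,KMS}. These models can be solved in Ramond-Ramond (RR) backgrounds, so one may hope to read off from their fatgraphs what RR flux does on the worldsheet. Kapustin~\cite{K} observed that loops of Faddeev-Popov ghosts divide each fatgraph into black and white domains, and he compared these loops with the domain walls of the Ising model. An imbalance between the two cuts then resembles a magnetic field. He argued on this basis that flux confines the worldsheet fermions, and that a large flux leaves a bosonic string. The argument is heuristic. It compares the weights of faces on one graph and does not control the sum over graphs and loops. That sum has terms of both signs, since each ghost loop has weight $-2$.

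In this note we remove the signs and prove both conclusions, at every genus and for arbitrarily small flux. The closest earlier work is that of Gaiotto, Rastelli and Takayanagi~\cite{GRT}. They identified the ghost loops with a ${\mathbb Z}_2$ orbifold of symplectic fermions, and RR vertex operators with twist fields. We sum such insertions to all orders on the lattice. The Painlev\'e I equation of the bosonic string was obtained in Ref.~\cite{KMS} from the infinite-flux limit of the double-scaled string equation, and it is known to appear when one well is empty~\cite{BDJT}. We will use the Nicolai map of Refs.~\cite{David,KM} and its expansion in trees~\cite{CS,GKLM}. A flow to pure gravity driven by an explicit fermion mass was found on the sphere in Ref.~\cite{GKLM}. Here there is no mass term, and the gap is generated by the flux.

We consider the $\hat c=0$ model, with weight $e^{-\Tr V(\Phi)/g}$ and $V(x)=\frac14(x^2-1)^2$. We expand about the vacuum with $N_\pm$ eigenvalues at $x=\pm1$ and put
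$$
N=N_++N_-,\qquad q=N_+-N_-,\qquad T=gN,\qquad t=q/N .
$$
As in Ref.~\cite{K}, we call $q$ the flux. Let $F$ be the logarithm of the perturbative partition function, with the Gaussian term removed.

Let $G$ be a connected trivalent fatgraph with $2n$ vertices, $3n$ edges and $f$ faces. A gauge field $\alpha$ assigns a sign to each edge. A face is a {\it vortex} if the product of the signs around it is $-1$, and $\nu$ denotes the number of vortices. Integrating out a complex Grassmann scalar with action
$$
\bar\theta\Delta_\alpha\theta=\sum_{e=vv'}(\bar\theta_v-\alpha_e\bar\theta_{v'})(\theta_v-\alpha_e\theta_{v'})
$$
gives $\det\Delta_\alpha\ge0$. Our first result is an exact identity.

\medskip
\noindent{\bf (A)} {\it To all orders in $g$,}
\begin{equation}\label{A}
F=\sum_G\frac{(g/8)^n}{|\Aut G|}\;2^{-3n}\sum_\alpha N^{f-\nu}q^{\nu}\det\Delta_\alpha
\;=:\sum_{\gamma,n}g^{2\gamma-2}\,T^{n+2-2\gamma}Z_{\gamma,n}(t),
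\end{equation}
{\it where $\gamma$ is the genus. For $q\ge0$ every term is nonnegative.}
\medskip

Thus $t$ is the fugacity of a vortex. At $q=0$ only flat gauge fields survive, and one recovers the $2^{2\gamma}$ twisted sectors of Ref.~\cite{GRT}.

The fermion determinant has a geometric expansion. A {\it cycle-rooted forest} $\cF$ is a spanning subgraph of $G$ each of whose components contains exactly one cycle. We call the components {\it clusters}, and the number of vertices in a cluster its {\it area}. One has~\cite{Z,Fo}
\begin{equation}\label{forest}
\det\Delta_\alpha=\sum_{\cF}\ \prod_{\cC\subset\cF}\bigl(2-2\alpha(\cC)\bigr),
\end{equation}
where $\alpha(\cC)$ is the product of the signs around the cycle $\cC$. We will see that the ghost loops of Ref.~\cite{K} are cycles of clusters. For fixed $\gamma$ and $n$, Eqs.~(\ref{A}) and (\ref{forest}) define a probability measure on triples $(G,\alpha,\cF)$. Let $v$ be a uniformly chosen vertex of $G$.

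From now on we fix $0<t<1$. Define
\begin{equation}\label{crit}
T_c=\tfrac14\left(1-12c^2+15c^4\right),\qquad P(x)=(x+c)^3-(2-3c^2)(x+3c),
\end{equation}
where $c$ is the unique number in $(0,1/\sqrt{15})$ such that
\begin{equation}\label{tc}
(1-t)\,T_c=\frac1\pi\int_{x_1}^{x_2}\sqrt{(c-x)^3P(x)}\,dx .
\end{equation}
Here $x_1<x_2$ are the two negative roots of $P$.

\medskip
\noindent{\bf (B)} {\it At any fixed genus, the area of the cluster containing $v$ has a limiting distribution $p_A$ as $n\to\infty$. This distribution is independent of the genus and obeys an area law,}
\begin{equation}\label{B1}
p_A\sim\kappa\,e^{-\sigma A}\quad(A\to\infty),\qquad \sigma=-\log(1-c^2),\qquad\kappa>0 .
\end{equation}
{\it The fermion propagator decays exponentially in the graph distance: for $R\ge1$,}
\begin{equation}\label{B2}
\limsup_{n\to\infty}\ {\mathbb E}\sum_{v':\,{\rm dist}(v,v')\ge R}\left|\Delta_\alpha^{-1}(v,v')\right|\le{\rm const}\cdot R^{1/2}(1-c)^R .
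\end{equation}
{\it As $t\to0$, the cluster area tends to infinity in probability, and}
\begin{equation}\label{B3}
\sigma\sim\left(\frac{3\pi\,t}{16\sqrt2\,\log(1/t)}\right)^{2/3}.
\end{equation}

\medskip
\noindent{\bf (C)} {\it There are positive constants ${\cal N}$ and $\Lambda$, depending only on $t$, such that at every genus}
\begin{equation}\label{C}
Z_{\gamma,n}(t)\sim{\cal N}\,\Lambda^\gamma\,\frac{I_\gamma}{\Gamma\bigl(\frac{5\gamma+1}{2}\bigr)}\;n^{(5\gamma-7)/2}\,T_c^{-n}\qquad(n\to\infty).
\end{equation}
{\it The numbers $I_\gamma$ are those of pure gravity: $2\,\cU'(X)=\sum_\gamma I_\gamma X^{-(5\gamma+1)/2}$, where $\cU=X^{1/2}+\dots$ is the formal solution of the Painlev\'e I equation $\cU^2-\frac23\cU''=X$.}
\medskip

We begin with (A), and first recall why Eq.~(\ref{forest}) holds. We have $\Delta_\alpha=D^TD$, where $(D\theta)_e=\theta_v-\alpha_e\theta_{v'}$. A maximal minor of $D$ is labelled by $2n$ edges. It vanishes unless each component of this edge set has as many edges as vertices, that is, unless the set is a cycle-rooted forest. In that case, removing the leaves one by one shows that the minor is $\pm\prod(1-\alpha(\cC))$. The Cauchy-Binet formula now gives Eq.~(\ref{forest}).

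Write the eigenvalues of $\Phi$ as $s_ir_i$, where $s_i=\pm1$ is the color (black or white) and $r_i=\sqrt{1-h_i}$. Then $V=h^2/4$. For equal colors $(r_i-r_j)^2=(h_i-h_j)^2/(r_i+r_j)^2$, and $|dr|=|dh|/2r$. The measure therefore becomes that of two independent Gaussian matrices $H_\pm$, of sizes $N_\pm$ and with propagator $2g$, multiplied by a constant and by $e^S$, where
\begin{equation}\label{S}
S=-\sum_{i,j}s_is_j\log\frac{r_i+r_j}{2}
=\sum_{i,j}s_is_j\sum_{\ell\ge1}\frac1\ell\left(\frac{\phi_i+\phi_j}{2}\right)^{\ell},\qquad\phi=1-r .
\end{equation}
The terms with $s_is_j=-1$ are the ghost determinant of Ref.~\cite{K}.

Since $\phi=h/2+\phi^2/2$, the series $\phi(h)$ counts plane binary trees, with weight $1/2$ per vertex and $h/2$ per leaf. Hence $S$ counts oriented cycles with a tree attached at each vertex, either on the left (index $i$) or on the right (index $j$). These are the clusters. Expanding $e^S$ and contracting the leaves in pairs produces every trivalent fatgraph together with a cycle-rooted forest, an orientation of each cycle and a coloring of the faces, with the usual factor $1/|\Aut G|$. There are $2n$ vertices, $2n$ leaves and $n$ contractions, which give $2^{-4n}(2g)^n=(g/8)^n$. The orientations give a factor $2$ per cycle.

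A face of color $\pm$ contributes $N_\pm$. The allowed colorings are those in which the boundary of the white region is a union of cycles of $\cF$. Each of these cycles is a ghost loop and contributes $-1$. The sum over allowed colorings equals
\begin{equation}\label{fourier}
2^{-3n}\sum_\alpha\ \prod_{\cC\subset\cF}\bigl(1-\alpha(\cC)\bigr)\prod_{{\rm faces}\ p}\bigl(N_++N_-\alpha(\partial p)\bigr).
\end{equation}
Indeed, expanding the second product selects a set of white faces, expanding the first selects a set of cycles, and the average over $\alpha$ forces these cycles to be the boundary of the white set. Each factor in the second product is $q$ for a vortex and $N$ otherwise. Summing over $\cF$ with Eq.~(\ref{forest}) proves (A). As a check, the two theta graphs and the dumbbell give $F=\frac g8N(5q^2+1)+O(g^2)$, in agreement with ordinary perturbation theory.

The same argument applies to three insertions that we will need. Let $H=1-\Phi^2$, and let $s(x)={\rm sgn\,Re}\,x$.

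First, inserting $\Tr H_+^k\pm\Tr H_-^k$ adds a $k$-valent vertex belonging to no cluster. It replaces the factor of one adjacent face in Eq.~(\ref{fourier}) by $N_+\pm N_-\alpha(\partial p)\ge0$. So if $m_k^\pm$ is the planar part of $g\langle\Tr H_\pm^k\rangle$, then
\begin{equation}\label{pos}
m_k^+\pm m_k^-\quad\mbox{are power series in $T$ with nonnegative coefficients.}
\end{equation}

Second, a cluster of area $A$ has $A$ leaves. Marking a vertex and weighting its cluster by $z^A$ therefore amounts to inserting $z\partial_zS(zH)$. With $r=\sqrt{1-zh}$ one has $-z\partial_z\log(r+r')=\frac12(\frac1{rr'}-1)$, so this insertion is
\begin{equation}\label{mark}
\tfrac12\left[\bigl(\Tr\varphi_z(\Phi)\bigr)^2-q^2\right],\qquad
\varphi_z(x)=\frac{s(x)}{\sqrt{1-z(1-x^2)}} .
\end{equation}

Third, the Cauchy-Binet formula for a cofactor gives
$$
\det\Delta_\alpha\,\left|\Delta_\alpha^{-1}(v,v')\right|\le\sum_{\cF'}\prod_{\cC\subset\cF'}\bigl(2-2\alpha(\cC)\bigr).
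$$
Here $\cF'$ has one component which is a tree containing $v$ and $v'$, and its other components are clusters. Suppose the path from $v$ to $v'$ in this tree has $\ell\ge1$ edges. Then it has $\ell+1$ vertices and carries $\ell+3$ binary trees, which can be placed in $2^{\ell-1}$ ways. The tree is thus generated by $\frac14\Tr\phi^{\ell+3}$. There is one more contraction than before, which costs a factor $g/2$. Since ${\rm dist}(v,v')\le\ell$, the sum in Eq.~(\ref{B2}), summed over $v$ with the weights of Eq.~(\ref{A}), is bounded coefficientwise by
\begin{equation}\label{tree}
\frac1{2g}\left\langle\Tr\frac{\phi^{R+3}}{1-\phi}\right\rangle,\qquad\phi=1-s(\Phi)\Phi .
\end{equation}

To extract the behavior of large graphs we must locate the singularities of the planar solution in $T$. Let $W(x)$ be the planar part of $g\langle\Tr(x-\Phi)^{-1}\rangle$, and let $y=V'-2W$. The loop equation says that $y^2-V'^2+4Tx^2$ is linear in $x$. Order by order in $T$, the function $W$ has poles only at $\pm1$, so $y$ has a zero $\xi=O(T)$ near the origin. It follows that $y=(x-\xi)\sqrt{Q}$, with $\sqrt Q\sim x^2$ at infinity and
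$$
Q(x)=x^4+2\xi x^3+(3\xi^2-2)x^2+4\xi(\xi^2-1)x+5\xi^4-6\xi^2+1-4T .
$$
In particular $Q(\xi)=15\xi^4-12\xi^2+1-4T$. Put $\epsilon=(1+t)/2$, $T_+=\epsilon T$ and $T_-=(1-\epsilon)T$. The zero $\xi$ is fixed by
\begin{equation}\label{fill}
\Pi(\xi,T):=-\frac1{4\pi i}\oint_+y\,dx=\epsilon T,
\end{equation}
where the contour surrounds the right cut. Differentiation gives
\begin{equation}\label{der}
\partial_\xi\Pi=Q(\xi)K,\qquad\partial_T\Pi=J,\qquad
\frac{dW}{dT}=\frac{x-\xi+(\epsilon-J)/2K}{\sqrt Q},
\end{equation}
where
$$
K=\frac1{4\pi i}\oint_+\frac{dx}{\sqrt Q},\qquad J=\frac1{2\pi i}\oint_+\frac{(x-\xi)\,dx}{\sqrt Q}.
$$
At $\xi=T=0$ we have $K=1/4$ and $J=1/2$. Thus $\xi=2tT+O(T^2)$ is analytic near $T=0$, and $Q(\pm1)=-4(1\pm t)T+O(T^2)$. For small $T>0$ the roots of $Q$ are therefore real and ordered as
\begin{equation}\label{order}
x_1<x_2<\xi<x_3<x_4 .
\end{equation}
The cuts $[x_1,x_2]$ and $[x_3,x_4]$ carry the density $\rho=|y|/2\pi$, with masses $T_-$ and $T_+$.

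As long as Eq.~(\ref{order}) holds, $Q(\xi)K>0$, so $\xi(T)$ continues analytically. Moreover, by Rolle's theorem the polynomial $\frac12(y^2)''=15x^4-12x^2+1-4T$ has two real zeros on each side of $\xi$. This forces $T<1/4$ and $\xi^2<2/5$. The ordering must therefore fail at some first value $T_c\le1/4$. Neither cut can shrink to a point, because $T_\pm>0$. Also $\xi$ cannot reach zero, because an even $Q$ would give $t=0$. So $\xi$ tends to a value $c$ with $0<c\le\sqrt{2/5}$ and $Q(c)=0$. This gives $T_c$ as in Eq.~(\ref{crit}), and $Q=(x-c)P$.

The roots of $P$ are real, and its discriminant is $8(2-3c^2)^2(1-15c^2)$. At $c^2=1/15$ we have $P=(x+4c)^2(x-5c)$ and the left cut has collapsed. Hence $c^2<1/15$. For any $c$ in $(0,1/\sqrt{15})$,
$$
P(-4c)=2c(1-15c^2)>0,\qquad P(-3c)=-8c^3<0,\qquad P(c)=20c^3-8c<0,
$$
and $P(x)=c^2(5x+7c)$ at $x=\pm\sqrt{2-c^2}$. Therefore
\begin{equation}\label{roots}
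-\sqrt{2-c^2}<x_1<-4c<x_2<-3c,\qquad x_3=c<x_4<\sqrt{2-c^2}.
\end{equation}
In particular, on the cuts we have $|1-x^2|\le h_c:=1-c^2$, with equality only at $x=c$.

We next need the inequality $J<1/2$ on this critical line. There
\begin{equation}\label{J}
J=\frac1\pi\int_c^{x_4}\sqrt{\frac{x-c}{x-x_2}}\;\frac{dx}{\sqrt{(x_4-x)(x-x_1)}} .
\end{equation}
The first factor is less than one. The remaining factor is the arcsine law on $[x_1,x_4]$, whose midpoint $(-3c-x_2)/2$ lies to the left of $c$. So indeed $J<1/2<\epsilon$.

This has two consequences. Along the critical line $\partial_\xi\Pi=0$, so
\begin{equation}\label{mono}
d(T_+-T_-)=(2J-1)\,dT_c=(1-2J)(6c-15c^3)\,dc .
\end{equation}
Thus $t$ increases strictly from $0$ to $1$ as $c$ runs from $0$ to $1/\sqrt{15}$, and Eq.~(\ref{tc}) has a unique solution. Furthermore, at the critical point $\partial_T(\Pi-\epsilon T)\ne0$ and $\partial_\xi^2\Pi=3P(c)K\ne0$. Hence $\xi$ and the roots of $Q$ are analytic in
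$$
\eta=\sqrt{1-T/T_c},
$$
and both $\xi-c$ and $x_3-\xi$ have simple zeros at $\eta=0$.

Positivity now excludes any other singularity in the disc $|T|\le T_c$. The equation $V'(\xi)=2W(\xi)$ reads
$$
\xi=\xi^3+2\sum_{k\ge0}w_{k+1}\,\xi^k,
$$
where $w_k$ is the planar part of $g\langle\Tr\Phi^{-k}\rangle$. Since $\Phi^{-k}=s^k(1-H)^{-k/2}$, Eq.~(\ref{pos}) shows that each $w_k$ has nonnegative coefficients. The same is then true of $\xi$, and its coefficients of $T$ and $T^2$ are positive because $w_1=tT+\dots$ and $w_2=T+\dots$. The series $\xi$ and $m_k^+\pm m_k^-$ are analytic and bounded along $[0,T_c)$. By Pringsheim's theorem they converge on the closed disc, where
$$
|m_k^\pm(T)|\le m_k^+(T_c)\le T_c\,h_c^k,\qquad\quad|\xi(T)|<c\ \ \mbox{ unless }T=T_c .
$$
The first bound shows that $W$ is analytic outside the two disjoint ovals $O_\pm$ which form the set $|1-x^2|\le h_c$. Simple roots of $Q$ must therefore lie in the ovals. For small $T\ne0$ each oval contains two of them. These two can never merge, since the period $T_\pm$ around that oval would then vanish. By continuity, $Q$ has two simple roots in each oval throughout the punctured disc. Then $K\ne0$, since it is a period of the holomorphic differential of a smooth elliptic curve around a nontrivial cycle. The second bound keeps $\xi$ outside the ovals, so $Q(\xi)\ne0$ unless $T=T_c$. By Eq.~(\ref{der}), $\xi$ continues analytically across every point of the circle $|T|=T_c$ except $T_c$.

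We now pass to arbitrary genus. For functions $\varphi_i$ analytic near $O_+\cup O_-$, let $\omega_{\gamma,m}[\varphi_1,\dots,\varphi_m]$ be the coefficient of $g^{2\gamma-2+m}$ in $\langle\prod_i\Tr\varphi_i(\Phi)\rangle_{\rm conn}$ at fixed $T$ and $t$. We use two published results. The first is that, with fixed filling fractions, these correlators are contour integrals of the forms computed by topological recursion on the spectral curve~\cite{Ey,EO}. The kernel $B$ of the recursion is the symmetric bidifferential with a double pole on the diagonal and zero periods around the cuts.

The second is the solution of the recursion as a finite sum over stable graphs of genus $\gamma$ with $m$ legs, valid for $2\gamma-2+m>0$ (Ref.~\cite{Ey2}, and Section 3 of Ref.~\cite{DOSS}). Each vertex is labelled by a branch point $x_a$, at which we expand $y=\sum_jy_j\zeta^j$ with $x=x_a+\zeta^2$. Edges and legs carry Taylor coefficients of $B$ at the branch points. A vertex of genus $\gamma'$ with $m'$ half-edges and legs may also have $p'$ additional leaves. It contributes
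$$
({\rm const}\cdot y_1)^{2-2\gamma'-m'-p'}\,\langle\tau_{k_1}\cdots\tau_{k_{m'}}\tau_{j_1}\cdots\tau_{j_{p'}}\rangle_{\gamma'} ,
$$
where the bracket is the intersection number of $\psi$ classes and $k_i\ge0$. An additional leaf has an index $j\ge2$ and carries a fixed nonzero multiple of $y_{2j-1}$.

All these ingredients are analytic in $T$ on the punctured disc away from $T_c$, and analytic in $\eta$ near $T_c$. The only denominator that vanishes is $y_1$ at $x_3$. It is proportional to $x_3-\xi$, and so has a simple zero at $\eta=0$, while $y_3$ stays nonzero. The dimension constraint gives $p'\le3\gamma'-3+m'$, so a vertex has a pole of order at most $5\gamma'-5+2m'$. Adding these orders over a graph with $E$ edges gives $5\gamma-5+2m-E$. The leading term thus comes from a single vertex at $x_3$, with all $k_i=0$ and all $j_i=2$:
\begin{equation}\label{lead}
\omega_{\gamma,m}[\varphi_1,\dots,\varphi_m]=C_0C_1^\gamma C_2^m\,\frac{\langle\tau_0^m\tau_2^{p}\rangle_\gamma}{p!}\;\eta^{5-5\gamma-2m}\Bigl(\prod_i\beta[\varphi_i]+O(\eta)\Bigr).
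\end{equation}
Here $p=3\gamma-3+m$, the intersection number is positive, and the $C_i$ are nonzero and depend only on $t$. The functional $\beta[\varphi]$ is the integral of $\varphi\beta$ around both cuts, where $\beta$ is $B$ with one argument at the branch point $c$. After a rescaling,
\begin{equation}\label{beta}
\beta=\left(\frac1{x-c}-\beta_0\right)\frac{dx}{\sqrt{(x-c)P(x)}},\qquad\beta_0\ \mbox{ fixed by }\oint_+\beta=0 .
\end{equation}
Since $T_c$ is the only singularity on the circle, the transfer theorem~\cite{FS} applies to all these functions: a leading singular term $\eta^{-2a}$ gives coefficients asymptotic to $n^{a-1}T_c^{-n}/\Gamma(a)$.

We also need $\beta[V]\ne0$. Inserting $\Tr V$ acts as $g^2\partial_g$, so
\begin{equation}\label{scal}
\omega_{0,2}[\varphi,V]=(T\partial_T-1)\,\omega_{0,1}[\varphi],\qquad
\omega_{0,3}[\varphi,V,V]=T^2\partial_T^2\,\omega_{0,1}[\varphi].
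\end{equation}
The planar two-point form is $B-dx\,dx'/(x-x')^2$. By the first identity, its integral against $V(x')$ is $(T\,dW/dT-W)\,dx$. Evaluate this in the coordinate $\zeta$ at $x_3$, where $dx$ vanishes. By Eq.~(\ref{der}), at the critical point $\beta[V]$ is a nonzero multiple of $(\epsilon-J)/K$, which does not vanish. Using Eq.~(\ref{lead}) with $m=1$ for $\gamma\ge1$, and the second identity for $\gamma=0$, we conclude that at every genus
\begin{equation}\label{one}
\omega_{\gamma,1}[\varphi]=(\mbox{analytic in }T)+\eta^{3-5\gamma}\bigl(\lambda_\gamma\,\beta[\varphi]+O(\eta)\bigr),
\end{equation}
with $\lambda_\gamma\ne0$ independent of $\varphi$.

We can now prove (B). For $|z|<1/h_c$ define, at the critical point,
$$
u(z)=\omega_{0,1}[\varphi_z]=\sum_ku_kz^k,\qquad b(z)=\beta[\varphi_z]=\sum_kb_kz^k .
$$
With $h=1-x^2$ and $\chi_k=4^{-k}\binom{2k}{k}\sim(\pi k)^{-1/2}$, the coefficients are $u_k=\chi_k\,\omega_{0,1}[sh^k]$ and $b_k=\chi_k\,\beta[sh^k]$. By Eq.~(\ref{pos}), $u_k\ge0$, and $u_0=tT_c>0$. By Eqs.~(\ref{pos}) and (\ref{one}), $\lambda_0b_k\ge0$.

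According to Eq.~(\ref{roots}), both integrals are dominated at large $k$ by the endpoint $x=c$. There $\rho$ behaves as $(x-c)^{3/2}$ and $\beta$ as $(x-c)^{-3/2}dx$. Watson's lemma, in its form for loop integrals in the second case, gives
\begin{equation}\label{ub}
u_k=O(k^{-3}h_c^k),\qquad b_k\sim b_\infty h_c^k,\qquad b_\infty\ne0 .
\end{equation}
In particular $u(1)b(1)\ne0$.

Apart from the constant $q^2$, the genus $\gamma$ part of the expectation of Eq.~(\ref{mark}) is
$$
\tfrac12\sum_{\gamma'=0}^{\gamma}\omega_{\gamma',1}[\varphi_z]\,\omega_{\gamma-\gamma',1}[\varphi_z]+\tfrac12\,\omega_{\gamma-1,2}[\varphi_z,\varphi_z].
$$
The terms containing $\omega_{0,1}$ give the singularity $\lambda_\gamma u(z)b(z)\eta^{3-5\gamma}$. The others are $O(\eta^{6-5\gamma})$ up to analytic terms. Taking coefficients and dividing by the value at $z=1$, we find that the limiting distribution exists and does not depend on $\gamma$:
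\begin{equation}\label{law}
\sum_Ap_Az^A=\frac{u(z)\,b(z)}{u(1)\,b(1)} .
\end{equation}
By Eq.~(\ref{ub}) and dominated convergence,
$$
\lim_{A\to\infty}p_A\,h_c^{-A}=\frac{b_\infty\,u(1/h_c)}{u(1)\,b(1)}>0 .
$$
This is the area law (\ref{B1}).

In the same way, Eqs.~(\ref{tree}) and (\ref{one}) bound the left side of Eq.~(\ref{B2}) by
$$
\frac{\beta\left[\phi^{R+3}/(1-\phi)\right]}{2u(1)\,b(1)} .
$$
On the cuts, $|\phi|=\bigl|1-|x|\bigr|$ attains its maximum $1-c$ only at $x=c$. The numerator is therefore $O(R^{1/2}(1-c)^R)$, which proves Eq.~(\ref{B2}).

For weak flux, $c\to0$, and the roots are $x_1=-\sqrt2+O(c)$, $x_2=-3c+O(c^3)$ and $x_4=\sqrt2+O(c)$. For $x\ge2c$ the first factor in Eq.~(\ref{J}) is $1-2c/x+O(c^2/x^2)$. Hence $J=\frac12-\frac{\sqrt2}{\pi}\,c\log(1/c)+O(c)$. Integrating Eq.~(\ref{mono}) gives
\begin{equation}\label{weak}
t=\frac{16\sqrt2}{\pi}\,c^3\left(\log\frac1c+O(1)\right),
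\end{equation}
and Eq.~(\ref{B3}) follows because $\sigma\sim c^2$.

It remains to see that the clusters become large. By Eq.~(\ref{law}), the area is a sum of two independent nonnegative variables, the first with distribution $u_k/u(1)$. From $y^2=(x-c)^3P(x)$ we get $y(x)^2-y(-x)^2=-16c^3(2-3c^2)x$. So $\rho(x)-\rho(-x)$ is a nonnegative density on $x>0$, of total mass $tT_c$, and $u_k\le\chi_k\,tT_c$. On the other hand $u(1)=-W(0)=\frac12c^2\sqrt{6-10c^2}$. For $A_0\ge1$ we obtain
$$
\sum_{A\le A_0}p_A=O\left(A_0^{1/2}\,c\log(1/c)\right),
$$
which tends to zero with $t$. This completes the proof of (B).

The bosonic limit (C) follows from the same formulas. Three insertions of $\Tr V$ give
$$
\sum_nn(n+1)(n+2)\,Z_{\gamma,n}\,T^{n+2-2\gamma}=\omega_{\gamma,3}[V,V,V],
$$
up to a Gaussian term proportional to $T^2$ on the sphere. By Eq.~(\ref{lead}), the right side has the leading singularity
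$$
C_0\,C_2^3\,\beta[V]^3\,C_1^\gamma\;\frac{\langle\tau_0^3\tau_2^{3\gamma}\rangle_\gamma}{(3\gamma)!}\;\eta^{-5\gamma-1}.
$$
The Witten-Kontsevich theorem gives $\langle\tau_0^3\tau_2^{3\gamma}\rangle_\gamma/(3\gamma)!=I_\gamma$~\cite{IZ}; the first values are $1$, $1/3$ and $49/32$. The transfer theorem then gives Eq.~(\ref{C}). The constants ${\cal N}$ and $\Lambda$ are nonzero because $\beta[V]\ne0$, and positive because $Z_{\gamma,n}\ge0$.

We close by comparing these results with the picture of Ref.~\cite{K}. Both of its predictions about flux hold in the sense of (B) and (C), and the flux need not be large. The area that is exponentially suppressed in (B) is that of a cluster; we make no claim about the total area enclosed by a loop. The exponents, however, are not those of the Ising model. A magnetic field shifts the critical cosmological constant of the critical Ising model on a random lattice by an amount proportional to its $6/5$ power~\cite{BK}. Here the shift $\frac14-T_c\sim3c^2$ is of order $(t/\log(1/t))^{2/3}$. The power $2/3$ is the one found for the critical flux of the superstring in Ref.~\cite{KMS}, and the logarithm arises because $N_+-N_-$ counts eigenvalues along the whole of each cut. Finally, the fermions in (A) are worldsheet scalars, as in Ref.~\cite{GRT}. We have not derived the Majorana fermion or the $\beta\gamma$ ghosts of the RNS formalism from the fatgraphs.

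\begin{thebibliography}{99}

\bibitem{TT} T.~Takayanagi and N.~Toumbas, ``A matrix model dual of type 0B string theory in two dimensions,'' hep-th/0307083.

\bibitem{hat} M.~R.~Douglas, I.~R.~Klebanov, D.~Kutasov, J.~Maldacena, E.~Martinec and N.~Seiberg, ``A new hat for the $c=1$ matrix model,'' hep-th/0307195.

\bibitem{KMS} I.~R.~Klebanov, J.~Maldacena and N.~Seiberg, ``Unitary and complex matrix models as 1-d type 0 strings,'' hep-th/0309168.

\bibitem{K} A.~Kapustin, ``A remark on worldsheet fermions and double-scaled matrix models,'' hep-th/0410268.

\bibitem{GRT} D.~Gaiotto, L.~Rastelli and T.~Takayanagi, ``Minimal superstrings and loop gas models,'' hep-th/0410121.

\bibitem{BDJT} R.~C.~Brower, N.~Deo, S.~Jain and C.-I~Tan, ``Symmetry breaking in the double-well Hermitian matrix models,'' hep-th/9212127.

\bibitem{David} F.~David, ``Randomly triangulated surfaces in $-2$ dimensions,'' Phys.\ Lett.\ B {\bf 159} (1985) 303.

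\bibitem{KM} I.~K.~Kostov and M.~L.~Mehta, ``Random surfaces of arbitrary genus: exact results for $D=0$ and $-2$ dimensions,'' Phys.\ Lett.\ B {\bf 189} (1987) 118.

\bibitem{CS} S.~Caracciolo and A.~Sportiello, ``Spanning forests on random planar lattices,'' arXiv:0903.4432.

\bibitem{GKLM} A.~Gorsky, V.~Kazakov, F.~Levkovich-Maslyuk and V.~Mishnyakov, ``A flow in the forest,'' arXiv:2210.07176.

\bibitem{Z} T.~Zaslavsky, ``Signed graphs,'' Discrete Appl.\ Math.\ {\bf 4} (1982) 47.

\bibitem{Fo} R.~Forman, ``Determinants of Laplacians on graphs,'' Topology {\bf 32} (1993) 35.

\bibitem{Ey} B.~Eynard, ``Topological expansion for the 1-hermitian matrix model correlation functions,'' hep-th/0407261.

\bibitem{EO} B.~Eynard and N.~Orantin, ``Invariants of algebraic curves and topological expansion,'' math-ph/0702045.

\bibitem{Ey2} B.~Eynard, ``Invariants of spectral curves and intersection theory of moduli spaces of complex curves,'' arXiv:1110.2949.

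\bibitem{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin and L.~Spitz, ``Identification of the Givental formula with the spectral curve topological recursion procedure,'' arXiv:1211.4021.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, {\it Analytic Combinatorics}, Cambridge University Press, 2009, Chapter VI.

\bibitem{IZ} C.~Itzykson and J.-B.~Zuber, ``Combinatorics of the modular group II: the Kontsevich integrals,'' hep-th/9201001.

\bibitem{BK} D.~V.~Boulatov and V.~A.~Kazakov, ``The Ising model on a random planar lattice: the structure of the phase transition and the exact critical exponents,'' Phys.\ Lett.\ B {\bf 186} (1987) 379.

\end{thebibliography}

\end{document}
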